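\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathcal{E}}
\numberwithin{equation}{section}

\begin{document}

\title[One-point functions from their frozen values]{One-point functions in path models from their frozen values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Francesco and Lapa obtained the arctic half-ellipse of non-intersecting Dyck paths by applying the Tangent Method to an exact formula for a boundary one-point function. We give a short proof of this formula, for all values of the parameters. Up to an explicit factor, the one-point function of $n+1$ paths is a polynomial of degree at most $2n$ in the exit height. It equals $1$ at $2n+1$ heights, because the last $2n$ steps of the outer path are frozen, and this determines it. No LU decomposition or determinant evaluation is needed, and the partition function follows as a corollary. Similar arguments give the other four one-point functions which these authors computed by LU decomposition. We also recover their families of tangent lines.
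\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A large random tiling of a plane domain is often frozen near the corners and disordered in the middle. The two regimes are separated by an arctic curve, the classical example being the circle inscribed in the Aztec diamond \cite{CEP,JPS}. When the tilings are encoded by Non-Intersecting Lattice Paths (NILP), the Tangent Method of Colomo and Sportiello \cite{CS} predicts this curve from a boundary one-point function, which counts configurations whose outer path has a displaced endpoint.

Di Francesco and Lapa \cite{DFL} carried out this program for several models. Their central exact result, Theorem 4.3 of \cite{DFL} (we use the numbering of the arXiv version of November 2017), expresses the one-point function of $n+1$ non-intersecting Dyck paths as a positive sum:
\begin{equation}\label{main}
H(n,k;\ell)=\frac{1}{\binom{2n+2k}{n+\ell}}\sum_{s=0}^n\binom{n+\ell+1}{2n+1-2s}\binom{2n+k-s}{n+\ell}.
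\end{equation}
Their proof first establishes an LU decomposition of a Hankel matrix of Catalan numbers, which requires evaluating an alternating sum of products of four binomial coefficients. A second such sum is evaluated to treat $\ell\le n$. The case $\ell>n$ needs a separate interpolation in $k$ at negative integers. Di Francesco and Guitter \cite{DFG} later streamlined the LU method by contour integrals, for paths without a wall. We know of no other proof of \eqref{main}.

In this paper we prove \eqref{main} by interpolating in the \emph{exit height}. In this variable the degree bound can be read off from the number of configurations of a single path. The values at the interpolation nodes need no computation, since the nodes lie on the frozen part of the outer path. The only outside ingredients are the Lindstr\"om--Gessel--Viennot lemma and the ballot formula.

Determining an enumeration formula from a degree bound and special values is a familiar strategy: see the identification of factors in \cite{Kr1}, and Fischer's method for refined enumerations \cite{Fis}. The presence of forced final descents is noted in \cite{DFL}, and our one binomial identity, Lemma \ref{sumone}, is essentially their Lemma 4.5, with the same short proof. What we add is the observation that the forced descents already determine the whole one-point function.

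Section \ref{prelim} fixes the notation and describes the Tangent Method. Section \ref{dyck} treats the Dyck paths. The complete proof of \eqref{main} is in Sections \ref{counting} and \ref{onept}, and relies only on Section \ref{nilp}.

The remainder of the paper revisits the other computations of \cite{DFL}. Section \ref{tiling} treats a second family of paths in the same tiling problem and completes the half-ellipse. Section \ref{other} obtains the three one-point functions behind the arctic circle and parabola from a single argument. Section \ref{conclusion} contains a summary and two questions.

\section{Preliminaries}\label{prelim}

\subsection{Non-intersecting paths}\label{nilp}

We use the following classical result.

\begin{lemma}[\cite{Lin,GV}]\label{LGV}
Let $A_0,\dots,A_n$ and $B_0,\dots,B_n$ be vertices of a finite acyclic directed graph. Suppose that every family of $n+1$ vertex-disjoint paths from the $A$'s to the $B$'s joins $A_i$ to $B_i$ for all $i$. Then the number of these families is the determinant of the matrix whose $(i,j)$ entry counts the paths from $A_i$ to $B_j$.
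\end{lemma}

In all our models the hypothesis holds by planarity. Let $Z$ be the number of families, and call the path ending at $B_n$ the \emph{outer path}. Let $Z_W$ be the number of families when $B_n$ is replaced by a point $W$. The \emph{one-point function} is $Z_W/Z$.

The point $W$ will move on a boundary line which leads to $B_n$, and which paths ending at $B_0,\dots,B_{n-1}$ cannot visit. The only path from $W$ to $B_n$ follows this line. Appending it shows that $Z_W$ counts the original families whose outer path visits $W$. In particular Lemma \ref{LGV} also applies to $Z_W$. Expanding the determinant along its last column gives
\begin{equation}\label{linear}
Z_W=\sum_{i=0}^n\lambda_i\cdot\#\{\text{paths }A_i\to W\},
\end{equation}
where the cofactors $\lambda_i$ do not depend on $W$. The proof of \eqref{main} uses nothing else about them.

\subsection{The tangent method}\label{tangent}

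Send the outer path to a target beyond the boundary line. The number of families in which it leaves that line at $W$ is $Z_WY_W$, where $Y_W$ counts the continuations of a single path. For large $n$ the rescaled exit point concentrates. We call the line through its limit and the rescaled target the \emph{escape line}.

The Tangent Method \cite{CS} assumes that the escape lines are tangent to the arctic curve. This assumption is proved neither in \cite{DFL} nor here, and none of our theorems depends on it: our asymptotic statements concern the escape lines and their envelopes. The arctic half-ellipse and parabola themselves were established by other methods in \cite{Sch} and \cite{NY} respectively.

We say that positive weights $w_\ell$, indexed by an interval of length $O(n)$, have \emph{exponent} $S$ if $\log w_\ell=nS(\ell/n)+o(n)$ uniformly in $\ell$, with $S$ continuous. We call $e^{S'}$ their \emph{rate}. Suppose that $S$ has a unique maximum, at $\xi$. The $O(n)$ weights with $|\ell/n-\xi|>\varepsilon$ are then exponentially smaller than the total, so $\ell/n\to\xi$ in probability. This applies whenever the rate exceeds $1$ to the left of $\xi$ and is less than $1$ to the right.

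By Stirling's formula, $\binom{an+O(1)}{bn+O(1)}$, when non-zero, has the concave exponent
$$\E(a,b)=a\log a-b\log b-(a-b)\log(a-b),\qquad 0\le b\le a.$$
Hence the rate of a product or quotient of binomial coefficients with arguments affine in $\ell$ is the limit of $w_{\ell+1}/w_\ell$. A sum of $O(n)$ positive terms has the exponent of its largest term.

\section{Non-intersecting Dyck paths}\label{dyck}

\subsection{Counting problem}\label{counting}

Fix integers $n,k\ge0$ and put $N=n+k$. We consider paths in the $(u,v)$ plane with steps $(1,\pm1)$ which stay in the half-plane $v\ge0$. The starting points, endpoints and exit points are
$$A_i=(-2i,0),\qquad B_i=(2k+2i,0),\qquad W_h=(2N-h,h),$$
for $0\le i\le n$ and $0\le h\le N+n$. The boundary line is $u+v=2N$. Write $Z_h=Z_{W_h}$. The function in \eqref{main} is defined by
$$H(n,k;\ell)=Z_{n+\ell}/Z_n,\qquad 0\le\ell\le n+k.$$

\begin{lemma}\label{frozen}
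We have $Z_h=Z$ for $0\le h\le 2n$.
\end{lemma}

\begin{proof}
In a family ending at $B_0,\dots,B_n$, the $n+1$ paths meet the line $u=2k$ at distinct even heights. One of these heights is therefore at least $2n$. The path ending at $B_i$ has $2i$ steps left, so this height belongs to the outer path, and all its remaining steps are down steps. It thus visits $W_{2n},\dots,W_0$.
\end{proof}

\subsection{One-point function}\label{onept}

For $r\ge0$ and $0\le h\le 2N$, put
$$t_r(h)=\binom{h+1}{2r+1}\binom{N+r}{h}\Big/\binom{2N}{h}.$$
This vanishes for $r>h/2$.

\begin{lemma}\label{sumone}
We have $\sum_{r\ge0}t_r(h)=1$.
\end{lemma}

\begin{proof}
Take the coefficient of $z^{2N-h}$ in
$$(1+z)^{h+1}\,(1-z^2)^{-h-1}=(1-z)^{-h-1}.$$
On the right it is $\binom{2N}{h}$. On the left, the term $\binom{h+1}{2r+1}z^{h-2r}$ of the first factor is paired with the term $\binom{N+r}{h}z^{2(N+r-h)}$ of the second.
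\end{proof}

We can now prove the main theorem.

\begin{thm}\label{mainthm}
For all $n,k\ge0$ and $0\le h\le N+n$,
\begin{equation}\label{mainh}
\frac{Z_h}{Z}=\sum_{r=0}^n t_r(h).
\end{equation}
In particular \eqref{main} holds for $0\le\ell\le n+k$.
\end{thm}

\begin{proof}
By the ballot formula, the number of paths from $A_i$ to $W_h$ is
$$b_i(h)=\frac{h+1}{N+i+1}\binom{2N+2i-h}{N+i}.$$
Put $g(h)=(h+1)\,(2N-h)!/(N+n-h)!$, which is positive, and write $(a)_m=a(a-1)\cdots(a-m+1)$. For $0\le i,r\le n$, cancelling factorials gives
\begin{align}
\frac{b_i(h)}{g(h)}&=\frac{1}{(N+i+1)!}\,(2N+2i-h)_{2i}\,(N+n-h)_{n-i},\label{bpoly}\\
\frac{t_r(h)}{g(h)}&=\frac{(N+r)!}{(2r+1)!\,(2N)!}\,(h)_{2r}\,(N+n-h)_{n-r}.\label{tpoly}
\end{align}
These hold on the whole range $0\le h\le N+n$: when $h>N+i$, respectively $h>N+r$, both sides are zero. The right-hand sides are polynomials in $h$ of degrees $n+i$ and $n+r$.

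By \eqref{linear}, both sides of \eqref{mainh} are therefore $g(h)$ times a polynomial of degree at most $2n$. By Lemmas \ref{frozen} and \ref{sumone}, both sides equal $1$ at the $2n+1$ points $h=0,1,\dots,2n$. The two polynomials coincide, which proves \eqref{mainh}. To get \eqref{main}, use $Z_n=Z$ and set $h=n+\ell$, $r=n-s$.
\end{proof}

\subsection{Partition function}

The known product formula for $Z=Z(n,k)$ (see \cite{Kr2} and \cite[Theorem 4.1]{DFL}) was not used above. It follows from the same polynomial identity.

\begin{thm}
The partition function is
$$Z(n,k)=\prod_{i=0}^n\frac{(2i+1)!\,(2k+2i)!}{(k+2i)!\,(k+2i+1)!}.$$
\end{thm}

\begin{proof}
Compare the coefficients of $h^{2n}$ in $\sum_i\lambda_ib_i/g=Z\sum_{r\le n}t_r/g$. By \eqref{bpoly} and \eqref{tpoly}, only $i=n$ and $r=n$ contribute:
$$\frac{\lambda_n}{(N+n+1)!}=Z(n,k)\,\frac{(N+n)!}{(2n+1)!\,(2N)!}.$$
The cofactor $\lambda_n$ is $Z(n-1,k)$, or $1$ if $n=0$. The formula follows by induction.
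\end{proof}

\subsection{Tangent method and arctic curve}

Let $k=\lfloor xn\rfloor$ and $p=\lfloor yn\rfloor$ with $x,y>0$, and rescale the plane by $1/n$. For $\tau>0$, let $L_\tau$ be the line through $(0,2\tau)$ and $(2x,2(1+x)/\tau)$. Its equation is
$$(2x-u)\,\tau^2-xv\,\tau+(1+x)\,u=0.$$
Setting the discriminant to zero, we see that the $L_\tau$ are the non-vertical tangents to the half-ellipse
\begin{equation}\label{ellipse}
x^2v^2=4(1+x)\,u\,(2x-u),\qquad v\ge0.
\end{equation}
The lines $L_1$ and $L_{1+x}$ are the two slanted sides of the domain.

\begin{thm}\label{arcone}
As $y$ ranges over $(0,\infty)$, the escape lines for the targets $(2k+n+p,n+p)$ are the lines $L_\tau$ with $1<\tau<1+x$.
\end{thm}

\begin{proof}
Up to normalization, the exit point $W_{n+\ell}$ has weight $H(n,k;\ell)\binom{p+\ell-1}{\ell}$. With $\ell=\xi n$ and $r=\sigma n$, the term $t_r(n+\ell)$ has exponent
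$$T(\sigma,\xi)=\E(1+\xi,2\sigma)+\E(1+x+\sigma,1+\xi)-\E(2+2x,1+\xi).$$
This is concave in $\sigma$, and its maximum over all $\sigma$ is $0$ by Lemma \ref{sumone}. The exponent of $H$ is its maximum over $\sigma\le1$, which is $0$ if $\xi\le1$. For $1<\xi<1+x$, the quantity
$$e^{\partial_\sigma T(1,\xi)}=\frac{(\xi-1)^2(2+x)}{4(1+x-\xi)}$$
is increasing and equals $1$ at $\xi^*=(2+3x)/(2+x)$. So the exponent of $H$ is $0$ for $\xi\le\xi^*$ and $T(1,\xi)$ for $\xi\ge\xi^*$. In the latter range the rate of $H$ is
$$\rho(\xi)=\frac{1+\xi}{\xi-1}\cdot\frac{1+x-\xi}{1+2x-\xi},$$
which decreases from $1$ to $0$. The rate of $\binom{p+\ell-1}{\ell}$ is $(y+\xi)/\xi$, which is decreasing and exceeds $1$. Hence $\ell/n$ converges to the unique $\xi\in(\xi^*,1+x)$ with $\rho(\xi)=\xi/(y+\xi)$. Every $\xi$ in this interval arises from some $y>0$.

The escape line passes through $(2x+1-\xi,1+\xi)$ with slope $(y-\xi)/(y+\xi)=1-2\rho(\xi)$. Its heights at $u=0$ and $u=2x$ are
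$$\frac{2(1+2x-\xi)}{\xi-1}\qquad\text{and}\qquad\frac{2(1+x)(\xi-1)}{1+2x-\xi}.$$
It is thus $L_\tau$ with $\tau=(1+2x-\xi)/(\xi-1)$, and this ranges over $(1,1+x)$.
\end{proof}

\section{A second path family in the half-hexagon}\label{tiling}

The Dyck paths encode rhombus tilings of a half-hexagon. In \cite[Section 5]{DFL}, the rest of the curve \eqref{ellipse} is reached through a second family of paths in these tilings. It consists of $k$ paths with steps $(0,-2)$ and $(1,-1)$, from $(i,i+2n+2)$ to $(2i,0)$ for $0\le i\le k-1$. Let $H_2(n,k;\ell)$ be the one-point function obtained by moving the last endpoint to $(2k-2,2\ell)$. We keep the notation $N=n+k$.

\subsection{One-point function}

Here the known values are zeros, and the wall doubles their number by a reflection.

\begin{thm}\label{redthm}
For $k\ge2$ and $0\le\ell\le n+1$,
\begin{equation}\label{red}
H_2(n,k;\ell)=\frac{2}{\binom{2N}{2n+3}}\sum_{s=\ell}^{n+1}\binom{N-1-s}{k-2}\binom{N+s}{k-2}.
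\end{equation}
\end{thm}

\begin{proof}
There are $\binom{n+1+j-\ell}{2j-i}$ paths from $(i,i+2n+2)$ to $(2j,2\ell)$. Thus $H_2=D(\ell)/D(0)$, where $D(\ell)$ is the determinant with columns $\binom{n+1+j}{2j-i}$ for $0\le j\le k-2$, and last column $\binom{N-\ell}{2k-2-i}$. We regard $D$ as a polynomial in $\ell$, of degree at most $2k-2$. It vanishes at $\ell=n+2,\dots,N$, because its last column does.

Let $\delta f(\ell)=f(\ell-1)-2f(\ell)+f(\ell+1)$. By Pascal's rule, $\delta\binom{M-\ell}{a}=\binom{M-1-\ell}{a-2}$. Applying $\delta^m$ to the last column and setting $\ell=0$ therefore produces the column $j=k-1-m$. Hence $\delta^mD(0)=0$ for $1\le m\le k-1$. The odd part of $D$ does not contribute to $\delta^mD(0)$, whereas an even part of degree exactly $2m$ would contribute a non-zero constant. So the even part of $D$ is constant:
$$D(\ell)+D(-\ell)=2D(0).$$

It follows that $\Delta(s)=D(s)-D(s+1)$ has degree at most $2k-4$ and is invariant under $s\mapsto-1-s$. It vanishes at the $k-2$ points $n+2,\dots,N-1$, and hence at their mirror images. Therefore
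$$\Delta(s)=c\,\binom{N-1-s}{k-2}\binom{N+s}{k-2}$$
for a constant $c$. Summing over $-n-2\le s\le n+1$ with the Chu--Vandermonde identity gives $2D(0)=c\binom{2N}{2k-3}=c\binom{2N}{2n+3}$. Summing over $\ell\le s\le n+1$ then gives \eqref{red}.
\end{proof}

\begin{remark}
Formula \eqref{red} agrees with the last line of the proof of \cite[Theorem 5.3]{DFL}. In the statement of that theorem the summand is printed with $s-1$ in place of $s$, which would give $H_2(0,3;0)=6/5$. The shift does not affect the asymptotics.
\end{remark}

\subsection{Tangent method}

We scale $k$ and $p$ as before.

\begin{thm}\label{arctwo}
As $y$ ranges over $(0,\infty)$, the escape lines for the targets $(2k-2+p,-p)$ are the lines $L_\tau$ with $\tau>1+x$.
\end{thm}

\begin{proof}
The exit weight is $H_2(n,k;\ell)\binom{p+\ell-1}{\ell}$. At $s=\xi n$, the summand in \eqref{red} has rate
$$\rho_2(\xi)=\frac{(1-\xi)(1+x+\xi)}{(1+\xi)(1+x-\xi)}=\frac{1-q}{1+q},\qquad q=\frac{x\xi}{1+x-\xi^2}.$$
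This decreases from $1$ to $0$ on $[0,1]$. So $H_2$ has the exponent of its first term, and its rate is also $\rho_2$. As before, $\ell/n$ converges to the solution of $\rho_2(\xi)=\xi/(y+\xi)$, and every $\xi\in(0,1)$ arises. The escape line passes through $(2x,2\xi)$ with slope $-1-2\xi/y=-1/q$. Its height at $u=0$ is $2(1+x)/\xi$, so it is $L_\tau$ with $\tau=(1+x)/\xi$.
\end{proof}

The reflection $u\mapsto 2x-u$ preserves the tiling problem and exchanges $L_\tau$ with $L_{(1+x)/\tau}$. The reflected paths thus supply the range $0<\tau<1$. Together the three families have the whole half-ellipse \eqref{ellipse} as their envelope.

\section{Other path models}\label{other}

The remaining NILP problems of \cite{DFL} are listed below, with $0\le i\le n$. Model (a) describes domino tilings of the Aztec diamond. Models (b) and (c) are two descriptions of one rhombus tiling problem.
$$
\begin{array}{c|c|c|c|c}
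 &\text{steps}&A_i&B_i&W_m\\ \hline
\text{(a)}&(1,\pm1),\ (2,0)&(-i,i)&(i,i)&(m,2n-m)\\
\text{(b)}&(-1,0),\ (0,1)&(2i,0)&(0,i)&(2n-m,n)\\
\text{(c)}&(1,0),\ (1,1)&(2n-2i,0)&(2n,i)&(n+m,n)
\end{array}
$$
We allow all $m\ge0$, so that $W_m$ may lie beyond $B_n$.

\subsection{One-point functions}

The next statement contains Theorems 3.2, 6.3 and 6.5 of \cite{DFL}.

\begin{thm}\label{three}
In all three models,
$$\frac{Z_{W_m}}{Z}=\frac1{2^n}\sum_{j=0}^m\binom nj.$$
\end{thm}

\begin{proof}
If $W_m$ lies beyond $B_n$, a path to $W_m$ must visit one of $B_0,\dots,B_n$. In a non-intersecting family it can only visit $B_n$, and its continuation from there is forced. For these $m$ we get $Z_{W_m}=Z$, and \eqref{linear} remains valid.

A path from $A_i$ to $W_m$ has $n$ steps transverse to the boundary line, separating $n+1$ possibly empty runs of steps parallel to it. With weight $t^m$, these paths have generating function $t^{n-i}(1+t)^n/(1-t)^{n+1}$ in model (a), and $t^{2(n-i)}/(1-t)^{n+1}$ in models (b) and (c). Put $\Lambda(t)=\sum_i\lambda_it^{n-i}$. Then \eqref{linear} gives
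$$(1-t)\sum_{m\ge0}Z_{W_m}t^m=\frac{(1+t)^n\Lambda(t)}{(1-t)^n}\qquad\text{or}\qquad\frac{\Lambda(t^2)}{(1-t)^n},$$
respectively. The left-hand side is a polynomial, since $Z_{W_m}$ is eventually constant. So $\Lambda$ vanishes to order $n$ at $1$, and $\Lambda(t)=c(1-t)^n$ for a constant $c$. In both cases the right-hand side is $c(1+t)^n$. Hence $Z_{W_m}=c\sum_{j\le m}\binom nj$, and taking $m$ large gives $c=Z/2^n$.
\end{proof}

\subsection{Tangent method}

At $m=\mu n$, this one-point function has a concave exponent $S(\mu)$, with rate $\beta(\mu)=\max(1,(1-\mu)/\mu)$. Let $p=\lfloor zn\rfloor$ with $z>1$.

In model (a) the target is $(p,p)$. The number of continuations from $W_m$ is the coefficient of $t^{n-m}$ in $(1+t)^{p-n}(1-t)^{-(p-n)}$. We must therefore maximize the strictly concave function
$$S(\mu)+\E(z-1,\theta)+\E(z-1+\nu,\nu)\qquad\text{on}\quad\mu+\theta+\nu=1.$$
Its three partial derivatives all equal $\log(2z-1)$ at $(\mu,\theta,\nu)=(\frac1{2z},\frac{z-1}{2z},\frac12)$, so this is the maximum. The escape line joins $(\mu,2-\mu)$ to $(z,z)$. Since $2\mu z=1$, this segment has length $\sqrt2\,(z+\mu-1)$, and forms with $(0,1)$ a triangle of area $(z+\mu-1)/2$. The line is thus tangent to the circle $u^2+(v-1)^2=1/2$.

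In models (b) and (c), write the exit point as $(\ell,n)$ with $\ell=\xi n$. The targets are $(0,p)$ and $(2n,p)$, with $z<2$ in the second case. The numbers of continuations are $\binom{p-n-1+\ell}{\ell}$ and $\binom{2n-\ell-1}{p-n-1}$. The exit weights have the decreasing rates
$$\frac{1}{\beta(2-\xi)}\cdot\frac{z-1+\xi}{\xi}\qquad\text{and}\qquad\beta(\xi-1)\cdot\frac{3-z-\xi}{2-\xi}.$$
These cross $1$ at a point of $(3/2,2)$ and of $(1,3/2)$ respectively. In both cases the crossing condition says that the escape line, which passes through $(\xi,1)$, has slope $(3-2\xi)/(2-\xi)$. With $s=2-\xi$, its equation is
$$2s^2+(2u-v-4)\,s+2-u=0.$$
The discriminant vanishes on the parabola $(2u-v)^2=8(u-v)$, as found in \cite{DFL}.

\begin{remark}
The last model of \cite{DFL}, vertically symmetric alternating sign matrices of size $2n+1$, is not an NILP model, and its one-point function is quoted there from the literature. For completeness we derive the envelope from the same input. Let $V_\ell$ count the matrices whose first column has its $1$ in row $\ell$. By \cite{RS,Zei}, there is a constant $c_n$ such that
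$$V_\ell+V_{\ell+1}=c_n\binom{2n+\ell-2}{2n-1}\binom{4n-1-\ell}{2n-1},\qquad 1\le\ell\le 2n.$$
The exit weight used in \cite{DFL} is $V_\ell Y_\ell$, with $Y_\ell=\binom{p+2n-\ell}{p-1}$, $p=\lfloor 2nz\rfloor$ and $z>0$. Since $1\le Y_\ell/Y_{\ell+1}\le p$, it concentrates at the same place as $(V_\ell+V_{\ell+1})Y_\ell$. At $\ell=2n\xi$ the latter has the decreasing rate
$$\frac{1-\xi^2}{\xi(2-\xi)}\cdot\frac{1-\xi}{1-\xi+z}.$$
Where this equals $1$, the line from the rescaled exit point $(1,\xi)$ to the target $(1+z,1)$ has slope $\xi(2-\xi)/(1-2\xi)$. With $X=1-u$, its equation is $(2-X)\xi^2+(2X-2v-1)\xi+v=0$. The envelope lies on $4X(1-X)+4v(1-v)+4Xv=1$, in agreement with \cite{DFL}.
\end{remark}

\section{Conclusion}\label{conclusion}

\subsection{Summary}

A one-point function of non-intersecting paths is a linear combination of single-path counts. In each of the five cases treated in \cite{DFL}, the boundary conditions identify this combination without any prior knowledge of its coefficients. For Dyck paths the count is exact: the relevant polynomials form a space of dimension $2n+1$, and the frozen descent of the outer path supplies $2n+1$ values.

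\subsection{Open problems}

The numbers $t_r(h)$ form a probability distribution in $r$ which depends only on $N$ and $h$. By Theorem \ref{mainthm}, its distribution function at $n$ is the probability that the outer path of a family of $n+1$ Dyck paths ends with at least $h$ down steps. A bijective explanation would be welcome. One may also ask whether frozen values determine the one-point function when the Dyck paths are weighted by their area, or by their contacts with the wall.

\end{document}
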